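\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newcommand{\heading}[1]{\section*{\centering\small #1}}
\newenvironment{proof}{\noindent\textit{Proof.}\quad}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
\textbf{\large A Short Proof of the Circuit Injection Theorem}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

A short proof is given of the following theorem of J.~H. Sanders and
D.~Sanders. If a bijection from the edges of a 3-connected graph, finite or
infinite, to the edges of a graph without isolated vertices carries circuits to
circuits, then it is induced by a vertex isomorphism. The proof rests on the
observation that such a map carries disjoint circuits to disjoint circuits. The
only result it quotes is Menger's theorem.

\heading{1. INTRODUCTION}

Whitney [8, 9] showed in 1932 and 1933 that an edge bijection which preserves
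circuits in both directions is induced by a vertex isomorphism, provided that
one graph is 3-connected and the other has no isolated vertices. Jung [3]
treated infinite graphs in 1966. In 1977, Sanders and Sanders [7] proved that
preservation in one direction, starting from the 3-connected graph, is enough.
Kelmans later studied one-way maps for various families of edge sets [5]; we
have seen only the abstract of the accompanying report, and make no comparison
with the proofs there.

In this paper we give a simpler proof of the theorem of [7]. Graphs may be
finite or infinite, and have no loops or multiple edges. Circuits are finite and
are identified with their edge sets, but \textit{disjoint} always means
vertex-disjoint. A graph is \textit{3-connected} if it has at least four
vertices and remains connected when at most two are deleted. The \textit{star}
$S(v)$ is the set of edges at the vertex $v$. A \textit{circuit injection from
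$G$ onto $G'$}, where $G'$ has no isolated vertices, is a bijection
$f:E(G)\to E(G')$ such that $f(C)$ is a circuit for every circuit $C$ of $G$. It
is \textit{induced by a vertex isomorphism} if some isomorphism
$\lambda:G\to G'$ satisfies $f(xy)=\lambda(x)\lambda(y)$ for every edge $xy$.

We keep the plan of [7], which is to show that the preimage of a star is a star.
The proof there first shows that such a preimage is a star or a set of
independent edges, and that its deletion leaves exactly two components. It then
distinguishes cases according to the connectivity of these components, and
finally analyzes the image of a special subgraph, said to be of type $X$. Here
those steps are replaced by two lemmas of a few lines each, and nothing has to
be proved about the number or the connectivity of the components. Three
ingredients are taken from [7]: the configuration of two circuits joined by
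three paths, which underlies type $X$; the idea, from the proof of its
Theorem~5, of looking at a vertex of $G'$ where the images of edges from
different components meet; and the routine passage from stars to vertices, which
is its Theorem~1.

We note that the short proofs of Whitney's theorem in [4] and [1] use
preservation in both directions. Kelmans [4] recognizes the vertices from the
set of all circuits. The argument recalled by Borb\'enyi, Terlov and T\'oth [1]
shows that a path of length two is mapped to a path, by examining its union with
a circuit that passes through its ends and avoids its middle vertex. This step
fails for circuit injections. Indeed, map the three paths of length two between
the vertices of degree three in $K_{2,3}$ to the three perfect matchings of
$K_4$. Every circuit goes to a circuit, yet none of these paths goes to a path.

\heading{2. THEOREMS AND PROOFS}

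The main result is Theorem 2. It follows at once from Theorem 1, which combines
Lemmas 1 and 2.

Throughout this section $f$ is a circuit injection from a 3-connected graph $G$
onto $G'$. We use the following standard forms of Menger's theorem, which hold
for finite and infinite graphs alike [2, Sections 3.3 and 8.4].
\begin{itemize}
\item[(M1)] Any two vertices of $G$ are joined by three internally disjoint
paths.
\item[(M2)] If $k\leq 3$ and $U,W$ are sets of at least $k$ vertices of $G$,
then there are $k$ disjoint paths from $U$ to $W$, each meeting $U$ only in its
first vertex and $W$ only in its last. (A path may be a single vertex.)
\end{itemize}
Applying (M2) with $k=2$ to the ends of two edges gives:
\begin{itemize}
\item[(M3)] Any two edges of $G$ lie on a common circuit.
\end{itemize}
For a vertex $w$ of $G'$ put $R(w)=f^{-1}(S(w))$. A circuit of $G'$ has either
no edge or two edges at $w$, so
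\begin{equation}
|C\cap R(w)|\in\{0,2\}\quad\text{for every circuit $C$ of $G$.}\tag{$*$}
\end{equation}

\begin{lemma}
If $A$ and $B$ are disjoint circuits of $G$, then $f(A)$ and $f(B)$ are
disjoint.
\end{lemma}

\begin{proof}
Suppose that $f(A)$ and $f(B)$ share a vertex $u$. Then $R(u)$ contains two
edges $a_1,a_2$ of $A$ and an edge $b$ of $B$. By (M2) there are three disjoint
paths from $A$ to $B$. Deleting the edges $a_1,a_2$ splits $A$ into two
components, so two of these paths, say $P$ and $Q$, start in the same component.
Hence one of the two arcs of $A$ between $P$ and $Q$ contains both $a_1$ and
$a_2$. One of the two arcs of $B$ between $P$ and $Q$ contains $b$. These arcs
form with $P$ and $Q$ a circuit containing three edges of $R(u)$, contrary to
$(*)$.
\end{proof}

\begin{lemma}
Let $w$ be a vertex of $G'$. Every edge of $G-R(w)$ lies on a circuit of
$G-R(w)$.
\end{lemma}

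\begin{proof}
Let $p$ be an edge of $G-R(w)$. By (M1) its ends are joined by two internally
disjoint paths $P$ and $Q$ that do not use $p$. If both circuits $P\cup\{p\}$
and $Q\cup\{p\}$ met $R(w)$, then by $(*)$ each of $P$ and $Q$ would contain two
edges of $R(w)$. The circuit $P\cup Q$ would then contain four, contrary to
$(*)$.
\end{proof}

\begin{theorem}
For every vertex $w$ of $G'$, the set $R(w)$ is a star of $G$.
\end{theorem}

\begin{proof}
Write $R=R(w)$. Since $w$ is not isolated, $R$ contains an edge $e=xy$. Let $X$
be the component of $G-R$ containing $x$. Then $y$ is not in $X$, for otherwise
some circuit would meet $R$ in $e$ alone.

Suppose that $G-R$ has an edge at $x$ and an edge at $y$. By (M3) some circuit
$C$ of $G$ contains both, so $C\setminus R$ has edges in $X$ and edges outside
$X$. Its image $f(C\setminus R)$ is what remains of the circuit $f(C)$ when any
edges at $w$ are removed. This is a path or a circuit, and so is connected.
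Hence $C\setminus R$ has an edge $p$ in $X$ and an edge $q$ outside $X$ such
that $f(p)$ and $f(q)$ share a vertex. By Lemma~2, $p$ and $q$ lie on circuits
$A$ and $B$ of $G-R$. These are disjoint, since they lie in different components
of $G-R$. But $f(A)$ and $f(B)$ share a vertex, contrary to Lemma~1.

We may therefore assume that $S(x)\subseteq R$. If $R$ had an edge $h$ not at
$x$, a circuit through $e$ and $h$ would contain three edges of $R$, namely $h$
and two edges at $x$. Thus $R=S(x)$ by (M3) and $(*)$.
\end{proof}

\begin{theorem}[Sanders and Sanders]
Every circuit injection $f$ from a 3-connected graph $G$, finite or infinite,
onto a graph $G'$ is induced by a vertex isomorphism.
\end{theorem}

\begin{proof}
By Theorem 1, each vertex $w$ of $G'$ has $R(w)=S(\mu(w))$ for some vertex
$\mu(w)$ of $G$. The map $\mu$ is one-to-one, because every star of $G$ has at
least three edges while the stars of two distinct vertices of $G'$ share at most
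one. If $e$ is any edge of $G$ and $f(e)=uw$, then $e$ lies in both $S(\mu(u))$
and $S(\mu(w))$, so $e=\mu(u)\mu(w)$. In particular $\mu$ is onto, as every
vertex of $G$ is an end of some edge. Since $f$ is a bijection, it follows that
$\lambda=\mu^{-1}$ is an isomorphism inducing $f$.
\end{proof}

\heading{3. GENERALIZATIONS}

Nothing changes if $G'$ is allowed loops and multiple edges. By (M3) any two
edges of $G'$ lie on a circuit of length at least three, so neither can occur.
One may also consider onto edge maps that carry circuits to circuits but are not
assumed one-to-one. Sanders [6] showed that the conclusion of Theorem 2 persists
if $G$ is finite or $G'$ is not a circuit. He did so by reducing to the
one-to-one case, where the proof above may be substituted for that of [7].

Apart from one appeal to connectedness in Theorem 1, our proof uses only that
every vertex of $f(C)$ has degree two. That appeal cannot be avoided. Let $G$ be
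the 3-connected graph obtained from $K_{3,3}$ by replacing the three vertices on
one side with triangles $T_1,T_2,T_3$, keeping all degrees equal to three. Let
$G'$ be the disjoint union of three copies of $K_4$, the $i$th obtained from $G$
by contracting everything outside $T_i$ to one vertex. The edges of $G$
correspond naturally to those of $G'$. A circuit of $G$ uses none or two of the
three edges leaving each $T_i$, so its image is a union of disjoint circuits.
Yet $G'$ is not isomorphic to $G$.

\heading{REFERENCES}

\begin{enumerate}
\item M. BORB\'ENYI, G. TERLOV, AND L. M. T\'OTH, Whitney's 2-isomorphism
theorem for graphings, arXiv:2605.16152 (2026).
\item R. DIESTEL, ``Graph Theory,'' 5th ed., Springer, Berlin, 2017.
\item H. A. JUNG, Zu einem Isomorphiesatz von H. Whitney f\"ur Graphen,
\textit{Math. Ann.} \textbf{164} (1966), 270--271.
\item A. K. KELMANS, Concept of a vertex in a matroid and 3-connected graphs,
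\textit{J. Graph Theory} \textbf{4} (1980), 13--19.
\item A. K. KELMANS, On edge semi-isomorphisms and semi-dualities of graphs,
\textit{Graphs Combin.} \textbf{10} (1994), 337--352; see also On edge
bijections of graphs, DIMACS Technical Report 93-41 (1993).
\item J. H. SANDERS, Circuit preserving edge maps II,
\textit{J. Combin. Theory Ser. B} \textbf{42} (1987), 146--155;
arXiv:1712.02891.
\item J. H. SANDERS AND D. SANDERS, Circuit preserving edge maps,
\textit{J. Combin. Theory Ser. B} \textbf{22} (1977), 91--96; arXiv:1711.09341.
\item H. WHITNEY, Congruent graphs and the connectivity of graphs,
\textit{Amer. J. Math.} \textbf{54} (1932), 150--168.
\item H. WHITNEY, 2-isomorphic graphs, \textit{Amer. J. Math.} \textbf{55}
(1933), 245--254.
\end{enumerate}

\end{document}
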